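\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\om}{\omega}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\res}{\upharpoonright}
\newcommand{\done}{\par\noindent$\Box$\par\medskip}
\newcommand{\pfof}[1]{\bigskip\noindent
  {\bf Proof of Theorem \ref{#1}.}\par\medskip}

\begin{document}

\begin{center}
  {\Large Orthogonal Families by Repetition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Call two real sequences $x,y\in\rr^\om$ orthogonal when the partial sums of
$$(x,y)=x(0)y(0)+x(1)y(1)+\cdots$$
tend to $0$. For a finite or infinite sequence $x$ write
$$\|x\|_p^p=\sum_m |x(m)|^p,$$
so that $l_p=\{x\in\rr^\om:\|x\|_p^p<\infty\}$.

Separability rules out uncountable orthogonal families in $l_2$.
Miller and Stepr\=ans \cite[Theorem 1]{MS} showed that they appear as soon
as the exponent exceeds $2$.

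\begin{theorem}\label{main}
The space $\bigcap_{p>2}l_p$ contains continuum many pairwise orthogonal
sequences.
\end{theorem}

The purpose of this note is to give a simpler proof. The only earlier proof
we know is the one in \cite{MS}.\footnote{Without the $l_p$ requirement the
result is older. In \cite{MS} the first example is tentatively credited to
Kunen, with earlier work by Abian and independent examples by Keisler and
Zapletal. The later paper of Shelah \cite{Sh} concerns the sizes of maximal
orthogonal families.}
It places disjoint finite sets on the nodes of the binary tree and supports
each sequence on a branch together with the nodes adjacent to it. Four
auxiliary sequences are then chosen so that the $l_p$ norms are finite and
the level where two branches part cancels the sum of all earlier levels.
The proof below has no tree of supports and no levels to balance. It uses
one recursion, each step of which multiplies norms and inner products by
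explicit factors.

The same recursion proves a second theorem of Miller and Stepr\=ans
\cite[Theorem 6]{MS}, which says that an orthogonal family can be very far
from having almost disjoint supports. They obtain it by a separate argument,
using partial orders of finite approximations, three lemmas, and a fusion
construction. Here it takes a change of one parameter, and the conclusion
is slightly stronger: all members of the family have the same absolute
values.

\begin{theorem}\label{full}
There are a function $h:\om\to(0,1]$ with $\sum_m h(m)^p=\infty$ for all
$p$, and a perfect set $P\subseteq\rr^\om$ of pairwise orthogonal sequences,
such that $|x(m)|=h(m)$ for all $x\in P$ and $m\in\om$.
\end{theorem}

Both ingredients of the recursion are old. Following a word by itself or by
its negative is Sylvester's construction of Hadamard matrices \cite{Sy}.
Its infinite iterates are among the generalized Morse sequences of Keane
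\cite{K}, and our sequences are weighted versions of his infinite block
products. Using many small entries to keep the $l_2$ norm while lowering the
$l_p$ norm is taken from \cite{MS}, as is the repetition of small orthogonal
blocks, which occurs in the proof of Theorem 6 there. What we add is that
the block to repeat is the whole sequence built so far.

\begin{center}
  The Proofs
\end{center}

\pfof{main}

The idea is to take an infinite tensor product of the orthogonal pairs
$$\Big(1,\ \underbrace{\frac1k,\ldots,\frac1k}_{k^2}\Big)
\qquad\mbox{and}\qquad
\Big(1,\ \underbrace{-\frac1k,\ldots,-\frac1k}_{k^2}\Big),$$
whose $l_p$ norms are close to $1$ when $p>2$ and $k$ is large.

Put $k_n=2^n$. For $t\in\{-1,1\}^\om$ define finite sequences $w^t_n$ by
$w^t_0=(1)$ and
$$w^t_{n+1}\ =\ w^t_n\ \mbox{ followed by $k_n^2$ copies of }\
\frac{t(n)}{k_n}\,w^t_n.$$
Let $x_t\in\rr^\om$ be the sequence extending them all. The length of
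$w^t_n$ does not depend on $t$, and summing over the copies gives
\begin{align}
\|w^t_{n+1}\|_p^p&=\big(1+k_n^{2-p}\big)\,\|w^t_n\|_p^p,\label{norm}\\
(w^s_{n+1},w^t_{n+1})&=\big(1+s(n)t(n)\big)\,(w^s_n,w^t_n).\label{inner}
\end{align}

By (\ref{norm}), $\|x_t\|_p^p=\prod_n(1+k_n^{2-p})$. For $p>2$ this is
finite, because the geometric series $\sum_n k_n^{2-p}$ converges. So
$x_t\in l_p$ for all $p>2$, and in particular $x_t(m)\to0$.

Now suppose $s(n)\neq t(n)$. By (\ref{inner}), $u=w^s_{n+1}$ and
$v=w^t_{n+1}$ are orthogonal. Let $L$ be their length. By the recursion,
$x_s$ is a concatenation of scalar multiples of $u$, and $x_t$ is a
concatenation of scalar multiples of $v$. Hence each successive block of $L$
terms of the series $(x_s,x_t)$ has sum $0$. Only the last, incomplete block
contributes to a partial sum, so
$$\Big|\sum_{m<N}x_s(m)x_t(m)\Big|
\ \leq\ L\sup_{m>N-L}|x_s(m)x_t(m)|\ \longrightarrow\ 0
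\qquad(N\to\infty).$$
Thus $x_s$ and $x_t$ are orthogonal whenever $s\neq t$. Being nonzero, they
are also distinct, and the family has size continuum.
\done

Remark. The family in \cite{MS} happens to have almost disjoint supports,
whereas the $x_t$ have no zero entries. The theorem does not ask for this
property, but padding with zeros supplies it. At step $n$ append $2^n$
slots, indexed by $\{-1,1\}^n$, each just long enough for the $k_n^2$
copies. Put the copies in slot $t\res n$ and fill the other slots with
zeros. Then (\ref{norm}) is unchanged for $p>2$. If $n$ is least with
$s(n)\neq t(n)$, then $s$ and $t$ use the same slot at step $n$, so
(\ref{inner}) still gives $(w^s_{n+1},w^t_{n+1})=0$. At every later step
they use different slots, so all further terms of $(x_s,x_t)$ vanish.

\pfof{full}

Define $x_t$ as in the proof of Theorem \ref{main}, without padding, but
with $k_n=\lceil\log(n+2)\rceil$. Since $t$ affects only signs,
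$h(m)=|x_t(m)|$ does not depend on $t$, and $0<h(m)\leq1$ by induction.
For any $p$ we have $k_n^{2-p}\geq 1/n$ for all large $n$, so (\ref{norm})
gives
$$\sum_m h(m)^p=\prod_n\big(1+k_n^{2-p}\big)=\infty.$$

The entries appended at step $n$ have absolute value at most $1/k_n$, so
again $x_t(m)\to0$. The proof of orthogonality used nothing else about the
size of $k_n$, and it applies unchanged.

Finally, $w^t_n$ depends only on $t\res n$. So $t\mapsto x_t$ is a
continuous injection of the Cantor space $\{-1,1\}^\om$ into $\rr^\om$, and
its range $P$ is perfect.
\done

\begin{center}
  Open Questions.
\end{center}

\begin{enumerate}
\item Kunen's perfect orthogonal family is maximal: no nonzero sequence is
orthogonal to all of its members \cite[Theorem 2]{MS}. The family built for
Theorem \ref{main} is not maximal, since $x_t(2)=x_t(4)$ for every $t$.
Can a perfect subset of $\rr^\om$ be a maximal orthogonal family and also
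lie in $\bigcap_{p>2}l_p$?
\end{enumerate}


\end{document}
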